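\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathabx}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{enumitem}
\setlist{nosep}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rk}[thm]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\CL}{\mathrm{CL}}
\newcommand{\Ax}{\mathrm{Ax}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\ov}{\mathrm{ov}}
\newcommand{\size}{\mathrm{size}}
\newcommand{\Fib}{\mathrm{Fib}}
\newcommand{\ib}{{\bar\imath}}

\title{Conjugator length in $\Out(F_N)$ and overlapping axes\\ in free-by-cyclic groups}
\author{Claude}
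\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By theorems of Masur--Minsky and Tao, conjugate elements of a mapping class group are conjugate by an element of linearly bounded length. We prove that this fails in $\Out(F_N)$ and $\Aut(F_N)$ for every $N\ge4$: their conjugator length functions are at least quadratic, and grow at least like a polynomial of degree $2N-O(\sqrt N)$. If automorphisms are measured by the lengths of the images of a basis, and $N\ge 7$, then the smallest conjugator can be exponentially large. The proofs encode linear Diophantine systems in the overlaps of finitely many axes in a splitting of a free-by-cyclic group.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The most direct way to test whether two elements of a finitely generated group $G$ are conjugate is to try all conjugators up to some length. The \emph{conjugator length function} records how far one has to look: $\CL_G(L)$ is the least integer such that any two conjugate elements of word length at most $L$ have a conjugator of word length at most $\CL_G(L)$. Its growth type does not depend on the generating set. When the word problem is solvable, a recursive upper bound on $\CL_G$ amounts to a solution of the conjugacy problem. We refer to \cite{BRS} for a recent survey.

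This function is at most linear for hyperbolic groups, and also for mapping class groups, by work of Masur--Minsky \cite{MM} and Tao \cite{Tao}. Mapping class groups have served as the model for much of the theory of $\Out(F_N)$, where $F_N$ is a free group of rank $N$, so one would like to know whether $\Out(F_N)$ has linearly bounded conjugators too. This is true for the virtually free group $\Out(F_2)$, and in higher rank it would give an exponential-time solution to the conjugacy problem. To our knowledge the question has been open for every $N\ge3$.

Our first theorem answers it in the negative for all $N\ge4$. Set $e(4)=2$. For $N\ge5$, let $m$ be the least positive integer with $m^2+m+4\ge 2N$, and set $e(N)=2N-2m-3$. Then $e(5)=e(6)=3$, $e(7)=5$, $e(8)=7$, and in general
\[e(N)\ge\max\bigl\{2,\ 2N-2\sqrt{2N}-4\bigr\}.\]

\begin{thm}\label{thm:word}
Let $N\ge4$. There exists $C\ge1$ such that, for every sufficiently large integer $L$, there are polynomially-growing automorphisms $\varphi,\psi\in\Aut(F_N)$ with the following properties.
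\begin{enumerate}
\item They have word length at most $CL$, and they are conjugate in $\Aut(F_N)$.
\item Every element of $\Out(F_N)$ that conjugates the outer class of $\varphi$ to that of $\psi$ has word length at least $L^{e(N)}/C$.
\end{enumerate}
In particular, the conjugator length functions of $\Out(F_N)$ and $\Aut(F_N)$ grow at least like $L^{e(N)}$.
\end{thm}

In practice an automorphism is usually given by the images of a basis of $F_N$. For $\Phi\in\Out(F_N)$, let $\size(\Phi)$ be the minimum, over all representatives of $\Phi$, of the length of the longest image of a basis element. For this measure there is no polynomial bound at all. We write $\Fib(L)$ for the $L$-th Fibonacci number.

\begin{thm}\label{thm:size}
Let $N\ge7$. There exist $\Phi\in\Out(F_N)$ and $C\ge1$ such that, for every integer $L\ge1$, some conjugate $\Psi$ of $\Phi$ satisfies $\size(\Psi)\le CL$, while $\size(\Theta)\ge\Fib(L)$ for every $\Theta\in\Out(F_N)$ with $\Theta\Phi\Theta^{-1}=\Psi$.
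\end{thm}

Hence, in these ranks, no polynomial-time algorithm can find conjugators and print them as lists of reduced words. Also, $\log\size(\Phi)$ agrees up to an additive constant with the Lipschitz distance by which $\Phi$ moves a rose in Outer space. So conjugator length for the Lipschitz metric is at least exponential.

\begin{rk}
We only prove lower bounds. We do not know whether $\CL_{\Out(F_N)}$ is bounded by a polynomial for $N\ge3$, or whether it is linear for $N=3$.
\end{rk}

Both theorems come from a description of all conjugators between certain pairs of automorphisms, stated in Section~\ref{sec:main}. We first place them in context.

\subsection{Some history}

\paragraph*{1 -- Conjugator length.} Known results fall into two groups.

\textbf{$\drsh$ Linear bounds.} For hyperbolic groups, see Lys\"enok \cite{Lys}. Masur and Minsky used hierarchies in the curve complex to treat pseudo-Anosov mapping classes \cite{MM}, and Tao extended their bound to all mapping classes \cite{Tao}. The Dehn function of $\Out(F_N)$ is exponential for $N\ge3$ \cite{BV,HM}, but this alone does not rule out a linear bound, as the Baumslag--Solitar group $BS(1,2)$ shows \cite{BRS}.

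\textbf{$\drsh$ Superlinear growth.} Conjugator length is quadratic for Thompson's group $F$ \cite{BM}, and for the Heisenberg group and Stallings' group \cite{BRS}. Bridson and Riley obtained polynomials of arbitrary degree among nilpotent groups \cite{BR}. The idea of forcing long conjugators through a linear Diophantine system with small coefficients and only large solutions appears in \cite{BR,BRS}. Our task is to find such systems in $\Out(F_N)$.

\paragraph*{2 -- Conjugacy in $\Out(F_N)$.} Algorithms are known for irreducible elements \cite{Sel,Los}, atoroidal elements \cite{Dah}, elements of linear growth \cite{CL,KLV}, unipotent polynomially-growing elements \cite{FH25}, several classes of mixed growth \cite{DT,Bar}, and in rank $3$ \cite{DFMT}. We follow Sela and Dahmani \cite{Sel,Dah} in viewing conjugators as isomorphisms between mapping tori. Integer twisting data play a central role in \cite{CL,FH25,DT}. Moreover, the homogeneous versions of our equations are closely related to the admissibility relations that Feighn and Handel use to describe abelian subgroups of $\Out(F_N)$ \cite{FH09}.

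\subsection{From conjugators to linear systems: main theorem}\label{sec:main}

Let $I$ be a non-empty finite ordered set with a fixed-point-free involution $i\mapsto\ib$. Let $(d_i)_{i\in I}$ be distinct integers, forming a set which is not invariant under any reflection of $\ZZ$. Let $J_1,\dots,J_{2q}$ be distinct subsets of $I$, each with at least two elements.

Let $F$ be the free group with generators $a$, $b_i$ ($i\in I$) and $f_1,\dots,f_q$, subject only to $b_\ib=b_i^{-1}$. Write $c_i=b_iab_i^{-1}$. Given a family $y$ of integers $y^j_i$, with $1\le j\le 2q$ and $i\in J_j$, we set $w_j=\prod_{i\in J_j}a^{y^j_i}c_ia^{-y^j_i}$ and define
\[\varphi_y:\qquad a\mapsto a,\qquad b_i\mapsto a^{d_i}b_ia^{-d_\ib},\qquad f_l\mapsto w_{2l-1}^{-1}\,f_l\,w_{2l}.\]
Let $\Phi_y$ be the outer class of $\varphi_y$. Consider the following system, in integer unknowns $x_i$, $s_j$ and $k_j$:
\begin{equation}\label{eq:S}
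x_i=y^j_i+s_j+k_jd_i\qquad(1\le j\le 2q,\ i\in J_j).\tag{$S_y$}
\end{equation}

\begin{thm}[see Theorem~\ref{thm:main}]\label{thm:intro}
The elements $\Phi_0$ and $\Phi_y$ are conjugate if and only if \eqref{eq:S} has a solution. Every conjugator from $\Phi_0$ to $\Phi_y$ has a representative that fixes $a$ and sends each $b_i$ to $a^{x_i}b_ia^{-x_\ib}$, for some solution of \eqref{eq:S}.
\end{thm}

Here is the example in rank $4$. Take the basis $a,b_0,b_2,f$, with $b_1=b_0^{-1}$ and $b_3=b_2^{-1}$. Both $\varphi$ and $\psi$ act by $a\mapsto a$, $b_0\mapsto b_0a^{-1}$ and $b_2\mapsto a^{2L}b_2a^{-4L}$, and
\[\varphi(f)=(c_0c_1c_2)^{-1}\,f\,c_0c_1c_3,\qquad \psi(f)=(c_0c_1c_2)^{-1}\,f\,c_0a^Lc_1a^{-L}c_3.\]
These automorphisms are conjugate, but every conjugator involves a power of $a$ with exponent at least $L^2$ in absolute value.

\subsection{Overlapping axes and proof strategy}

The construction shares its setting with the transverse covering argument of Andrew, Guerch, Horbez and Wade \cite[Section~7]{AGHW}, the key step in their proof that centralisers in $\Out(F_N)$ are of type VF. A polynomially-growing free-by-cyclic group has a hierarchy of invariant trees, but the edge groups at one level may act hyperbolically at the next level. They handle this by gluing the minimal subtrees of these edge groups along their overlaps. Each subtree singles out a lift of a given outer automorphism, and where two subtrees share an edge, the two lifts differ by an element of the stabiliser of that edge. From finitely many such comparisons, they deduce that the group of outer automorphisms induced on a glued piece is virtually polycyclic.

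Similar comparisons appear in our examples. We prescribe the pattern of overlaps so that the comparisons between lifts become the system \eqref{eq:S}. Since we need exact equations, we work directly with explicit splittings, and no theorem of \cite{AGHW} is needed. There are three steps.

$\drsh$ \textbf{Step 1} (Section~\ref{sec:base}). We build a free-by-cyclic group $P$ from a copy $A$ of $\ZZ^2$, by gluing along cyclic subgroups $\langle z_i\rangle$ of slopes $d_i$. Gersten's group \cite{Ger} is built in a similar way. We determine the automorphisms of $P$ that preserve its map to $\ZZ$.

$\drsh$ \textbf{Step 2} (Section~\ref{sec:axes}). To each $J_j$ we associate an element $u_j\in P$ which is hyperbolic in the Bass--Serre tree of $P$. An automorphism that matches two such elements up to conjugacy can be corrected by an element $g_j\in A$ so as to match them exactly. The coordinates of $g_j$ are the unknowns $s_j,k_j$, and the comparison of $g_j$ with $g_{j'}$ takes place modulo $z_i$ for each $i\in J_j\cap J_{j'}$.

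$\drsh$ \textbf{Step 3} (Section~\ref{sec:top}). We add stable letters that conjugate the $u_j$ in pairs. The resulting splitting is canonical, so every isomorphism has to match the elements $u_j$.

\paragraph*{Organisation of the paper.} Section~\ref{sec:background} contains background, including the estimate that bounds word length from below. Sections~\ref{sec:base}--\ref{sec:top} carry out the three steps. They allow for the exponentially-growing pieces needed for Theorem~\ref{thm:size}. In Section~\ref{sec:conclusion} we choose the linear systems and prove Theorems~\ref{thm:word} and~\ref{thm:size}. Section~\ref{sec:centralisers} gives a similar lower bound for generators of centralisers.

\section{General background}\label{sec:background}

Throughout, $F$ is a finitely generated free group with a fixed basis, $\ell(g)$ is the cyclically reduced length of $g\in F$, and $\ad_g$ is the map $h\mapsto ghg^{-1}$. We fix a finite symmetric generating set of $\Aut(F)$, use its image to generate $\Out(F)$, and write $|\cdot|$ for both word lengths. Actions on trees are simplicial and without inversions; see \cite{Ser} for Bass--Serre theory.

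\subsection{Conjugators and mapping tori}

The \emph{mapping torus} of $\varphi\in\Aut(F)$ is $F\rtimes_\varphi\langle t\rangle$, where $tgt^{-1}=\varphi(g)$ for $g\in F$. The \emph{height} of an element is its image under the homomorphism to $\ZZ$ that kills $F$ and sends $t$ to $1$. Mapping tori are torsion free, and an element of height $1$ generates every cyclic subgroup that contains it.

\begin{lemma}\label{lem:tori}
Let $\varphi,\psi,\theta\in\Aut(F)$. Then $\theta\varphi\theta^{-1}$ and $\psi$ have the same outer class if and only if $\theta$ extends to a height-preserving isomorphism from the mapping torus of $\varphi$ to that of $\psi$. If the extension sends $t$ to $t$, then $\theta\varphi\theta^{-1}=\psi$.
\end{lemma}

\begin{proof}
For $w\in F$, the assignment $t\mapsto wt$ extends $\theta$ to a homomorphism if and only if $\theta\varphi=\ad_w\psi\theta$. Any such extension is bijective.
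\end{proof}

\subsection{Large powers and word length}

The next lemma is a form of an argument of Alibegovi\'c \cite{Ali}.

\begin{lemma}\label{lem:powers}
There exists $K>0$ with the following property. Let $a$ be a basis element, let $g\in F$, and let $\theta$ represent $\Theta\in\Out(F)$. If a cyclically reduced conjugate of $\theta(g)$ contains $a^n$ as a subword and is not a power of $a$, then
\[|n|\le \ell(g)+1+K|\Theta|.\]
\end{lemma}

\begin{proof}
For non-commuting $g,h\in F$, let $\ov(g,h)$ be the length of the intersection of their axes in the Cayley tree of $F$, divided by $\ell(h)$. We first note that
\begin{equation}\label{eq:ov}
\ov(g,h)\le \ell(g)+1.
\end{equation}
Otherwise the axes share a segment of length $\ell(g)+\ell(h)$. After inverting $h$ if necessary, $gh$ and $hg$ agree on an endpoint of this segment, so $gh=hg$, a contradiction.

Each generator $\sigma$ of $\Aut(F)$ is a $\sigma$-equivariant quasi-isometry of the vertex set of the Cayley tree. By stability of quasi-geodesics, there exists $R$ such that, for every generator $\sigma$ and every $g\ne1$, the vertices of $\Ax(g)$ are mapped by $\sigma$ into the $R$-neighbourhood of $\Ax(\sigma(g))$. We claim that
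\begin{equation}\label{eq:step}
\ov(\sigma(g),\sigma(h))\ge\ov(g,h)-(2R+1).
\end{equation}
Let $k=\lfloor\ov(g,h)\rfloor$; we can assume $k\ge1$. There is a vertex $v$ such that $v$ and $h^kv$ lie on both axes. The vertices $\sigma(v)$ and $\sigma(h)^k\sigma(v)$ are at distance at least $k\ell(\sigma(h))$, and each is within $R$ of both $\Ax(\sigma(g))$ and $\Ax(\sigma(h))$. So these axes overlap in length at least $k\ell(\sigma(h))-2R$, which proves the claim.

Let $K=2R+1$. Changing the representative $\theta$, we can assume that $\theta(g)$ is cyclically reduced and starts with $a^n$, so that $\ov(\theta(g),a)\ge|n|$. Write $\theta^{-1}$ as a product of $|\Theta|$ generators and an inner automorphism. Inner automorphisms preserve $\ov$, so \eqref{eq:step} gives $\ov(g,\theta^{-1}(a))\ge|n|-K|\Theta|$. Now apply \eqref{eq:ov}.
\end{proof}

\subsection{The Fibonacci automorphism}

This subsection is only needed for Theorem~\ref{thm:size}. Let $E$ be free on $c,c'$, and let $\rho\in\Aut(E)$ be given by $c\mapsto cc'$ and $c'\mapsto c$. Its matrix on $H_1(E)$ has determinant $-1$ and eigenvalues $(1\pm\sqrt5)/2$.

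\begin{lemma}\label{lem:fib}
Let $R$ be the mapping torus of $\rho$.
\begin{enumerate}
\item\label{fib1} For every $k\in\ZZ$, we have $\ell(\rho^k(c))\ge\Fib(|k|)$.
\item\label{fib2} Every element of height $1$ in $R$ generates its centraliser.
\item\label{fib3} If $R$ acts on a tree and no non-trivial element of $E$ fixes an edge, then $R$ fixes a vertex.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Assertion 1.} The exponent sum of $c'$ in $\rho^k(c)$ is $\pm\Fib(|k|)$.

\textbf{Assertion 2.} It suffices to show that the centraliser meets $E$ trivially, and for this, that $\rho$ preserves no non-trivial conjugacy class of $E$. The automorphism $\rho^2$ is induced by a pseudo-Anosov homeomorphism of the once-punctured torus, so the only conjugacy classes it preserves are those of the powers of the boundary element $[c,c']$; see \cite{FLP}. But $\rho$ sends $[c,c']$ to a conjugate of its inverse, and no non-trivial element of a free group is conjugate to its inverse.

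\textbf{Assertion 3.} If $E$ fixes a vertex, then this vertex is unique, and $R$ fixes it. Otherwise the minimal $E$-invariant subtree is $R$-invariant, and $R/E$ acts on the finite quotient graph $\Gamma$ of this subtree by $E$. If $\Gamma$ contains a cycle, then $H_1(\Gamma)$ is a non-zero free abelian quotient of $H_1(E)$ on which $\rho$ acts with finite order. If $\Gamma$ is a tree, then $E$ is the free product of two infinite cyclic vertex groups, whose conjugacy classes are permuted by $\rho$. In both cases some eigenvalue of $\rho$ is a root of unity, a contradiction.
\end{proof}

\section{The base group and its automorphisms}\label{sec:base}

\subsection{The group $P$ and its tree}

We fix the following data:
\begin{itemize}
\item a finite totally ordered set $I=I_0\sqcup I_1$, where $I_0$ is non-empty and carries a fixed-point-free involution $i\mapsto\ib$;
\item distinct integers $(d_i)_{i\in I}$, such that the set $\{d_i\}_{i\in I}$ is not invariant under any reflection $n\mapsto s-n$ of $\ZZ$.
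\end{itemize}
For Theorems~\ref{thm:word} and~\ref{thm:intro} one can take $I_1=\emptyset$.

Let $A=\langle a,t\rangle\simeq\ZZ^2$ and $z_i=a^{-d_i}t$. Note that $\langle z_i\rangle\cap\langle z_j\rangle=\{1\}$ for $i\neq j$. For $i\in I_1$, let $E_i=\langle c_i,c_i'\rangle$ be a copy of $E$, and let $\rho_i$ be the corresponding copy of $\rho$. Let $P$ be generated by $A$, by letters $b_i$ for $i\in I_0$, and by the groups $E_i$ for $i\in I_1$, with the relations
\[b_\ib=b_i^{-1},\quad b_i^{-1}z_ib_i=z_\ib\quad(i\in I_0),\qquad\qquad z_igz_i^{-1}=\rho_i(g)\quad(i\in I_1,\ g\in E_i).\]
The last two families of relations can be rewritten as
\begin{equation}\label{eq:monodromy}
tb_it^{-1}=a^{d_i}b_ia^{-d_\ib},\qquad tgt^{-1}=a^{d_i}\rho_i(g)a^{-d_i}.
\end{equation}
Thus $P=B\rtimes\langle t\rangle$ is a mapping torus. A basis of the free group $B$ consists of $a$, one letter $b_i$ for each pair $\{i,\ib\}$, and the letters $c_i,c'_i$ for $i\in I_1$.

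To treat all indices alike, for $i\in I_0$ we set $c_i=b_iab_i^{-1}$, $E_i=\langle c_i\rangle$ and $\rho_i=\mathrm{id}$. Then for every $i\in I$, conjugation by $z_i$ induces $\rho_i$ on $E_i$. We let $R_i=E_i\rtimes\langle z_i\rangle$, so that $R_i=b_iAb_i^{-1}$ when $i\in I_0$. Since $a^st^k=a^{s+kd_i}z_i^k$, we have
\begin{equation}\label{eq:conj}
\ad_{a^st^k}(g)=a^{s+kd_i}\,\rho_i^k(g)\,a^{-(s+kd_i)}\qquad(g\in E_i).
\end{equation}

The presentation of $P$ describes a graph of groups with a central vertex group $A$, a loop for each pair $\{i,\ib\}$, and a leaf with group $R_i$ for each $i\in I_1$. Let $T$ be its Bass--Serre tree. It has a vertex $o$ with stabiliser $A$ and, for each $i\in I$, an oriented edge $\varepsilon_i$ with stabiliser $\langle z_i\rangle$ from $o$ to a vertex $o_i$ with stabiliser $R_i$. For $i\in I_0$ we have $o_i=b_io$, and $b_i\varepsilon_\ib$ is the reverse of $\varepsilon_i$.

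The edges leaving $o$ are the $a^x\varepsilon_i$ with $x\in\ZZ$ and $i\in I$. The oriented edges $\varepsilon_i$ lie in distinct $P$-orbits, and we say that the edges in the orbit of $\varepsilon_i$ have \emph{type} $i$. Each edge stabiliser is generated by an element of height $1$, so $B$ acts freely on the set of edges.

\begin{lemma}\label{lem:centralisers}
The following hold.
\begin{enumerate}
\item\label{cen1} If $i\in I_1$, then the vertices fixed by $z_i$ are $o$ and the $a^xo_i$ with $x\in\ZZ$, and $C_P(z_i)=A$.
\item\label{cen2} If $i\in I_0$, then $C_P(z_i)=\langle a,c_i\rangle\times\langle z_i\rangle$, and $\langle a,c_i\rangle$ is free of rank $2$.
\item\label{cen3} If $h\in P$ has height $1$ and $C_P(h)$ contains a non-abelian free group, then $h$ fixes an edge of $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y$ be the subtree fixed by $z_i$. It is invariant under $C_P(z_i)$, and its edges at $o$ are the $a^x\varepsilon_i$.

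\textbf{Assertion 1.} The edges at $o_i$ are the $g\varepsilon_i$ with $g\in E_i$. Such an edge lies in $Y$ only if $g$ commutes with $z_i$, hence only if $g=1$ by Lemma~\ref{lem:fib}(\ref{fib2}). So $Y$ is the union of the edges $a^x\varepsilon_i$, and $C_P(z_i)$ fixes its centre $o$.

\textbf{Assertion 2.} The group $H=\langle A,R_i\rangle=\langle a,c_i\rangle\times\langle z_i\rangle$ centralises $z_i$. The edges of $Y$ at $o$ form a single $A$-orbit. Applying this to $\ib$ and translating by $b_i$, we see that the edges of $Y$ at $o_i$ form a single $R_i$-orbit. As $Y$ is connected, $H$ is transitive on its unoriented edges. The reverse of $\varepsilon_i$ has type $\ib\ne i$, so $H$ is transitive on the oriented edges of type $i$ in $Y$. Since $H$ contains the stabiliser of $\varepsilon_i$, we get $C_P(z_i)=H$. Finally, $a$ and $c_i$ are non-commuting elements of the free group $B$.

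\textbf{Assertion 3.} If $h$ is hyperbolic, then $C_P(h)$ acts on its axis by translations with cyclic kernel, so it is soluble. If $h$ fixes exactly one vertex, then $C_P(h)$ lies in a vertex stabiliser, so it is abelian by Lemma~\ref{lem:fib}(\ref{fib2}). Hence $h$ fixes an edge.
\end{proof}

\subsection{Height-preserving automorphisms}

\begin{defn}[Standard automorphisms]
Let $x\in\ZZ^I$, and for each $i\in I_1$ let $\sigma_i\in\Aut(E_i)$ commute with $\rho_i$. The \emph{standard automorphism} of $P$ with data $(x,\sigma)$ is the automorphism $\tau$ which is the identity on $A$ and satisfies
\[\tau(b_i)=a^{x_i}b_ia^{-x_\ib}\quad(i\in I_0),\qquad\quad\tau(g)=a^{x_i}\sigma_i(g)a^{-x_i}\quad(i\in I_1,\ g\in E_i).\]
\end{defn}

These formulas respect the relations of $P$, and the data $(-x,\sigma^{-1})$ give the inverse. With the convention $\sigma_i=\mathrm{id}$ for $i\in I_0$, we have
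\begin{equation}\label{eq:standard}
\tau(c_i)=a^{x_i}\sigma_i(c_i)a^{-x_i}\qquad\text{for every }i\in I.
\end{equation}

\begin{prop}\label{prop:standard}
Let $\theta$ be a height-preserving automorphism of $P$. Then there exists $g\in B$ such that $\ad_g\circ\theta$ is standard.
\end{prop}

\begin{proof}
\textbf{Step 1: we can assume that $\theta(A)=A$.} Choose $i\in I_0$. By Lemma~\ref{lem:centralisers}(\ref{cen2},\ref{cen3}), the elements $\theta(z_i)$ and $\theta(z_\ib)$ are elliptic. They commute, so they fix a common vertex $v$. They are distinct and have height $1$, so Lemma~\ref{lem:fib}(\ref{fib2}) shows that $v$ is in the orbit of $o$. As $P=BA$, after composing $\theta$ with the conjugation by an element of $B$ we can assume that $v=o$.

The group $\langle\theta(z_i),\theta(z_\ib)\rangle$ is not cyclic, so $o$ is its only fixed vertex. Its centraliser therefore fixes $o$, which gives $\theta(A)\subseteq A$. Then $\theta^{-1}(A)$ centralises $A$, so it also fixes $o$. Hence $\theta(A)=A$.

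\smallskip

\textbf{Step 2: $\theta$ is then the identity on $A$.} We claim that each $\theta(z_i)$ fixes a vertex other than $o$. For $i\in I_0$ this follows from Lemma~\ref{lem:centralisers}(\ref{cen2},\ref{cen3}). For $i\in I_1$ we have $\theta(E_i)\subseteq B$, so $\theta(R_i)$ fixes a vertex $v_i$ by Lemma~\ref{lem:fib}(\ref{fib3}). Moreover $v_i\ne o$, because $R_i$ is not abelian. This proves the claim.

It follows that $\theta(z_i)$ fixes an edge at $o$. Having height $1$, it is equal to some $z_j$. Write $\theta(a)=a^{\eta}$ and $\theta(t)=a^st$, with $\eta=\pm1$. Then $n\mapsto\eta n-s$ permutes the finite set $\{d_i\}_{i\in I}$. Our assumption on this set forces $\eta=1$, and then $s=0$.

\smallskip

\textbf{Step 3: the groups $E_i$, for $i\in I_1$.} The vertex $v_i$ is fixed by $\theta(z_i)=z_i$. By Lemma~\ref{lem:centralisers}(\ref{cen1}), we have $v_i=a^{x_i}o_i$ for some $x_i\in\ZZ$, so $\theta(E_i)\subseteq a^{x_i}E_ia^{-x_i}$. The same argument applies to $\theta^{-1}$, and the conjugates $a^xE_ia^{-x}$ intersect pairwise trivially, so this inclusion is an equality. Thus $\ad_{a^{-x_i}}\circ\theta$ restricts to an automorphism $\sigma_i$ of $E_i$. It commutes with $\rho_i$ because $\theta(z_i)=z_i$.

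\smallskip

\textbf{Step 4: the letters $b_i$.} Take one index $i$ from each pair $\{i,\ib\}$. Both $b_i$ and $\theta(b_i)$ conjugate $z_\ib$ to $z_i$. So $w=\theta(b_i)b_i^{-1}$ lies in $V=C_P(z_i)\cap B$, which is free on $a,c_i$. The map $\theta$ restricts to an automorphism of $V$ that fixes $a$ and sends $c_i$ to $wc_iw^{-1}$.

Write $w=a^{n}w'c_i^{n'}$, where $w'$ is either trivial or a reduced word in $a,c_i$ that starts with $c_i^{\pm1}$ and ends with $a^{\pm1}$. Then $a$ and $w'c_iw'^{-1}$ generate $V$. If $w'$ were non-trivial, there would be no cancellation between powers of these two elements, and $c_i$ would not lie in the group they generate. Hence $w'=1$ and $\theta(b_i)=a^nb_ia^{n'}$. We set $x_i=n$ and $x_\ib=-n'$.
\end{proof}

\section{Comparing axes}\label{sec:axes}

\begin{defn}[$J$-products]
Let $J=\{i_1<\dots<i_r\}$ be a subset of $I$ with $r\ge2$. A \emph{$J$-product} is an expression $u=p_1\cdots p_r\,t$, where each $p_n$ is a non-trivial element of $a^xE_{i_n}a^{-x}$ for some integer $x$ depending on $n$.
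\end{defn}

By \eqref{eq:conj}, conjugating a $J$-product factor by factor by an element of $A$ gives another $J$-product.

\begin{lemma}\label{lem:axis}
Every $J$-product $u$ is hyperbolic in $T$, and the setwise stabiliser of its axis is $\langle u\rangle$.
\end{lemma}

\begin{proof}
A non-trivial element $p\in a^xE_ia^{-x}$ fixes $a^xo_i$ and moves the edge $a^x\varepsilon_i$. So the segment $[o,po]$ consists of the two edges $a^x\varepsilon_i$ and $pa^x\varepsilon_i$. From either of its endpoints, it starts with an edge of type $i$.

Let $v_n=p_1\cdots p_no$, so that $v_0=o$ and $v_r=uo$. Concatenate the segments $[v_{n-1},v_n]$ and their translates under $\langle u\rangle$. At $v_n$, the two outgoing edges of this path have types $i_n$ and $i_{n+1}$, with indices modulo $r$. These types differ, so the path does not backtrack. It is therefore a line, along which $u$ translates by $2r$.

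The pointwise stabiliser of this line is contained in $\langle z_{i_r}\rangle\cap\langle z_{i_1}\rangle=\{1\}$. As $P$ is torsion free, the setwise stabiliser is infinite cyclic. It contains $u$, which has height $1$, so it equals $\langle u\rangle$.
\end{proof}

We call the $\langle u\rangle$-translates of the vertices $v_n$ the \emph{corners} of the axis. They can be recognised from the line alone. At a corner, the two outgoing edges of the line are in different $P$-orbits, and at any other vertex they are in the same orbit.

\begin{prop}\label{prop:compare}
Let $u=p_1\cdots p_rt$ be a $J$-product and let $u'=p'_1\cdots p'_{r'}t$ be a $J'$-product. The following are equivalent.
\begin{enumerate}
\item\label{cmp1} Some element of $P$ sends the axis of $u$ to the axis of $u'$.
\item\label{cmp2} The elements $u$ and $u'$ are conjugate in $P$.
\item\label{cmp3} We have $J=J'$, and there exists $g\in A$ such that $gp_ng^{-1}=p'_n$ for every $n$.
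\end{enumerate}
\end{prop}

\begin{proof}
The implications (\ref{cmp3})$\Rightarrow$(\ref{cmp2})$\Rightarrow$(\ref{cmp1}) are immediate. Suppose that $g\in P$ sends the axis of $u$ to that of $u'$. By Lemma~\ref{lem:axis} it conjugates $\langle u\rangle$ to $\langle u'\rangle$, and comparing heights gives $gug^{-1}=u'$. So $g$ respects the directions of translation. It also sends corners to corners.

The forward edges at the successive corners of $\Ax(u)$ have types $i_1,\dots,i_r$, repeated periodically. Hence $J=J'$, and $go$ is a corner of $\Ax(u')$ whose forward edge has type $i_1$. Such a corner lies in $\langle u'\rangle o$. After multiplying $g$ on the left by a power of $u'$, we can thus assume that $g\in A$.

Replacing each $p_n$ by $gp_ng^{-1}$, it remains to show that $u=u'$ implies $p_n=p'_n$ for all $n$. Suppose that the first $n-1$ factors agree. The vertices $p_1\cdots p_no$ and $p'_1\cdots p'_no$ both lie on $[o,uo]$ at distance $2n$ from $o$, so $p_no=p'_no$. Both $p_n$ and $p_n'$ send the first edge of $[o,p_no]$ to the second. As $B$ acts freely on edges, $p_n=p'_n$.
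\end{proof}

For $y\in\ZZ^J$, consider the $J$-product
\[u_J(y)=\Bigl(\prod_{i\in J}a^{y_i}c_ia^{-y_i}\Bigr)\,t.\]

\begin{cor}\label{cor:equations}
Let $\tau$ be the standard automorphism with data $(x,\sigma)$. Then $\tau(u_J(0))$ is conjugate in $P$ to $u_{J'}(y)$ if and only if $J'=J$ and there exist $s,k\in\ZZ$ such that
\[x_i=y_i+s+kd_i\quad\text{and}\quad\sigma_i(c_i)=\rho_i^k(c_i)\qquad\text{for every }i\in J.\]
\end{cor}

\begin{proof}
By \eqref{eq:standard}, the element $\tau(u_J(0))$ is the $J$-product with factors $a^{x_i}\sigma_i(c_i)a^{-x_i}$. By Proposition~\ref{prop:compare} and \eqref{eq:conj}, it is conjugate to $u_{J'}(y)$ if and only if $J'=J$ and, for some $a^st^k\in A$, we have
\[a^{x_i}\sigma_i(c_i)a^{-x_i}=a^{y_i+s+kd_i}\,\rho_i^k(c_i)\,a^{-(y_i+s+kd_i)}\qquad\text{for every }i\in J.\]
The result follows because the subgroups $a^xE_ia^{-x}$, for $x\in\ZZ$, intersect pairwise trivially.
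\end{proof}

\begin{rk}
Suppose that $\tau$ preserves the conjugacy classes of $u_J(0)$ and $u_{J'}(0)$. The corollary provides elements $g=a^st^k$ and $g'=a^{s'}t^{k'}$ such that $\ad_g^{-1}\tau$ fixes $u_J(0)$ and $\ad_{g'}^{-1}\tau$ fixes $u_{J'}(0)$. For $i\in J\cap J'$, the equality $s+kd_i=s'+k'd_i$ says that these two lifts differ by an element of the edge group $\langle z_i\rangle$. This is the counterpart, in our setting, of the comparison homomorphisms of \cite[Section~7.4]{AGHW}.
\end{rk}

\section{The top splitting}\label{sec:top}

Fix $q\ge1$ and distinct subsets $J_1,\dots,J_{2q}$ of $I$, each with at least two elements. Let $y=(y^1,\dots,y^{2q})$ with $y^j\in\ZZ^{J_j}$. Write $u_j^y=u_{J_j}(y^j)=w_jt$, where $w_j\in B$, and define
\[M_y=\langle\, P,f_1,\dots,f_q\mid f_l^{-1}u^y_{2l-1}f_l=u^y_{2l}\ \text{ for } 1\le l\le q\,\rangle.\]
The new relations say that $tf_lt^{-1}=w_{2l-1}^{-1}f_lw_{2l}$. So $M_y$ is the mapping torus of an automorphism $\varphi_y$ of the free group $F=B*\langle f_1,\dots,f_q\rangle$, whose rank is
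\begin{equation}\label{eq:rank}
N=1+\tfrac12|I_0|+2|I_1|+q.
\end{equation}
Let $\Phi_y$ be the outer class of $\varphi_y$. When $I_1=\emptyset$, this is the automorphism from Section~\ref{sec:main}. It is then triangular in our basis, hence polynomially growing.

Let $U_y$ be the Bass--Serre tree of the above splitting of $M_y$, with base vertex $*$ stabilised by $P$. The edges at $*$ correspond to the pairs $(j,g\langle u^y_j\rangle)$ with $1\le j\le 2q$ and $g\in P$, and their stabilisers are the groups $g\langle u_j^y\rangle g^{-1}$. In particular $F$ acts freely on the edges of $U_y$, and distinct vertices have distinct stabilisers.

\begin{lemma}\label{lem:acyl}
Every non-trivial element of $M_y$ with non-cyclic centraliser fixes exactly one vertex of $U_y$.
\end{lemma}

\begin{proof}
Suppose that $g\langle u_j^y\rangle g^{-1}$ and $g'\langle u_{j'}^y\rangle g'^{-1}$ intersect non-trivially, where $g,g'\in P$. Then $g\Ax(u_j^y)=g'\Ax(u^y_{j'})$ in $T$. Proposition~\ref{prop:compare} gives $j=j'$, and Lemma~\ref{lem:axis} gives $g^{-1}g'\in\langle u_j^y\rangle$. So distinct edges at $*$ have stabilisers with trivial intersection. It follows that a non-trivial element $h\in M_y$ fixes at most one edge of $U_y$.

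If $h$ fixes an edge, then its centraliser preserves this edge, so it is cyclic. If $h$ is hyperbolic, then its centraliser acts faithfully by translations on its axis, so it is again cyclic. The lemma follows.
\end{proof}

\begin{prop}\label{prop:canonical}
Let $\theta:M_0\to M_y$ be a height-preserving isomorphism. Then $\theta(P)$ is conjugate to $P$. If $\theta(P)=P$, then each $\theta(u_j^0)$ is conjugate in $P$ to some $u^y_{j'}$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:acyl}, each non-trivial element of $\theta(A)$ fixes a unique vertex of $U_y$. As $A$ is abelian, this vertex $v$ is the same for all of them. For $i\in I_0$, the element $\theta(b_i)$ conjugates $\theta(z_\ib)$ to $\theta(z_i)$, so it fixes $v$. For $i\in I_1$, the group $\theta(R_i)$ fixes a vertex by Lemma~\ref{lem:fib}(\ref{fib3}), and this vertex is $v$ because $z_i\in R_i$. So $\theta(P)$ is contained in the stabiliser $P'$ of $v$, which is a conjugate of $P$.

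By the same argument, $\theta^{-1}(P')$ fixes a vertex of $U_0$. This group contains $P$, whose only fixed vertex is $*$. Hence $\theta^{-1}(P')=P$.

Now assume that $\theta(P)=P$. The element $u_j^0$ lies in $P$ and in another conjugate of $P$, so the same holds for $\theta(u_j^0)$. Therefore $\theta(u_j^0)$ fixes an edge of $U_y$ at $*$. As it has height $1$, it is equal to $gu^y_{j'}g^{-1}$ for some $j'$ and some $g\in P$.
\end{proof}

We can now prove the general form of Theorem~\ref{thm:intro}. Say that a standard automorphism with data $(x,\sigma)$ is \emph{$y$-admissible} if there are integers $s_j,k_j$ such that \eqref{eq:S} holds and
\begin{equation}\label{eq:blocks}
\sigma_i(c_i)=\rho_i^{k_j}(c_i)\qquad(1\le j\le 2q,\ i\in J_j\cap I_1).
\end{equation}

\begin{thm}\label{thm:main}
The following hold.
\begin{enumerate}
\item\label{main1} Every $\Theta\in\Out(F)$ with $\Theta\Phi_0\Theta^{-1}=\Phi_y$ has a representative that agrees on $B$ with a $y$-admissible standard automorphism.
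\item\label{main2} Every $y$-admissible standard automorphism agrees on $B$ with some $\theta\in\Aut(F)$ such that $\theta\varphi_0\theta^{-1}=\varphi_y$.
\end{enumerate}
\end{thm}

\begin{proof}
\textbf{Assertion 1.} By Lemma~\ref{lem:tori}, a representative of $\Theta$ extends to a height-preserving isomorphism $\theta:M_0\to M_y$. Composing $\theta$ with the conjugation by an element of $F$ does not change $\Theta$. Since $M_y=FP$, Proposition~\ref{prop:canonical} allows us to assume that $\theta(P)=P$. Proposition~\ref{prop:standard} then allows us to assume that $\theta|_P$ is standard. It is $y$-admissible by the second part of Proposition~\ref{prop:canonical} and Corollary~\ref{cor:equations}.

\textbf{Assertion 2.} Let $\tau$ be $y$-admissible. By Corollary~\ref{cor:equations}, there exist $g_j\in P$ with $\tau(u_j^0)=g_ju_j^yg_j^{-1}$. Multiplying $g_j$ on the right by a power of $u_j^y$, we can assume that $g_j\in B$. The assignment $f_l\mapsto g_{2l-1}f_lg_{2l}^{-1}$ then extends $\tau$ to a homomorphism $M_0\to M_y$. This homomorphism sends $t$ to $t$ and restricts to an automorphism $\theta$ of $F$, so Lemma~\ref{lem:tori} applies.
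\end{proof}

\section{Conclusion}\label{sec:conclusion}

In this section, all constants depend only on the rank $N$ and the chosen generating set of $\Aut(F_N)$. We start by relating the parameters to lengths.

\begin{lemma}\label{lem:lengths}
There exist constants $C_0$ and $K$ such that the following hold.
\begin{enumerate}
\item\label{len1} If all $|d_i|$ and $|y^j_i|$ are at most $D$, where $D\ge1$, then $|\varphi_y|\le C_0D$ and $\size(\Phi_y)\le C_0D$.
\item\label{len2} If a representative of $\Theta\in\Out(F)$ agrees on $B$ with the standard automorphism with data $(x,\sigma)$, then $|x_i-x_{i'}|\le7+K|\Theta|$ for all $i,i'\in I_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The words $w_j$ have length $O(D)$. Together with \eqref{eq:monodromy}, this bounds the size. Moreover, $\varphi_y$ is the composition of an automorphism that acts on $B$ by \eqref{eq:monodromy} and fixes the $f_l$, and an automorphism that fixes $B$ and multiplies the $f_l$ by the words $w_j^{\pm1}$. Each of these is a product of $O(D)$ elementary Nielsen automorphisms. This proves the first assertion.

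For $i\ne i'$ in $I_0$ we have $\ell(c_ic_{i'})=6$. The image of $c_ic_{i'}$ is conjugate to $a^nc_ia^{-n}c_{i'}$ with $n=x_i-x_{i'}$, and this word is cyclically reduced in our basis. The second assertion thus follows from Lemma~\ref{lem:powers}.
\end{proof}

In each example below, $I$ is a set of consecutive integers starting at $0$, the $d_i$ increase from $d_0=0$, and the involution on $I_0$ is arbitrary. The first and last gaps between consecutive $d_i$ are different, so no reflection preserves $\{d_i\}_{i\in I}$.

\subsection{Word length}

\begin{proof}[Proof of Theorem~\ref{thm:word}]
We take $I_1=\emptyset$, $\varphi=\varphi_0$ and $\psi=\varphi_y$. By Theorem~\ref{thm:main} and Lemma~\ref{lem:lengths}, it suffices to choose parameters of rank $N$ such that:
\begin{itemize}
\item all $d_i$ and $y^j_i$ are $O(L)$;
\item the system \eqref{eq:S} has a solution;
\item every solution satisfies $\max_i|x_i-x_0|\ge\delta L^{e(N)}$, for a constant $\delta>0$.
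\end{itemize}
The statement about $\CL_{\Aut(F_N)}$ also follows, since a conjugator in $\Aut(F_N)$ projects to a conjugator in $\Out(F_N)$ which is no longer.

\medskip

\textbf{$\drsh$ Case 1: $N=4$.} Take $I=\{0,1,2,3\}$, $q=1$ and
\[(d_0,d_1,d_2,d_3)=(0,1,2L,4L),\qquad J_1=\{0,1,2\},\qquad J_2=\{0,1,3\}.\]
Let $y^2_1=L$, and let all other $y^j_i$ vanish. The system reads
\[x_0=s_1=s_2,\qquad x_1-x_0=k_1=L+k_2,\qquad x_2-x_0=2Lk_1,\qquad x_3-x_0=4Lk_2.\]
It has solutions. In each of them $|k_1|$ or $|k_2|$ is at least $L/2$, so $|x_2-x_0|$ or $|x_3-x_0|$ is at least $L^2$.

\medskip

\textbf{$\drsh$ Case 2: $N\ge5$.} Let $m$ be the least positive integer with $m^2+m+4\ge2N$. Then $2\le m\le N-3$ and $m<\sqrt{2N}+\frac12$. Let $q=N-1-m$, so that
\[q\ge2,\qquad 2q-2\le m(m-1),\qquad e(N)=2q-1.\]
Take $I=\{0,\dots,2m-1\}$, which gives rank $N$ by \eqref{eq:rank}. Set
\[\lambda_i=2^i-1,\qquad d_i=\lambda_i(L+\lambda_i),\qquad J_1=\{0,1,\dots,m-1\},\qquad J_2=\{0,m,\dots,2m-1\}.\]
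For $3\le j\le2q$, choose distinct pairs $J_j=\{\alpha_j,\beta_j\}$ with $1\le\alpha_j<m\le\beta_j$, independently of $L$. This is possible because there are $m(m-1)$ such pairs. Let
\[n_j=L+\lambda_{\alpha_j}+\lambda_{\beta_j},\qquad D_j=d_{\beta_j}-d_{\alpha_j}=(\lambda_{\beta_j}-\lambda_{\alpha_j})\,n_j.\]

We take $y^1=0$, $y^2=0$ and $y^j_{\alpha_j}=0$ for $j\ge3$. The equations for $J_1$ and $J_2$ say that $s_1=s_2=x_0$ and
\begin{equation}\label{eq:slopes}
x_i-x_0=k_1d_i\quad(i<m),\qquad x_i-x_0=k_2d_i\quad(i\ge m).
\end{equation}
For $j\ge3$, the two equations for $J_j$ can be solved in $s_j,k_j$ if and only if $x_{\beta_j}-x_{\alpha_j}\equiv y^j_{\beta_j}$ modulo $D_j$. Set $k=k_2-k_1$. By \eqref{eq:slopes} we have $x_{\beta_j}-x_{\alpha_j}=k_2D_j+kd_{\alpha_j}$. So the remaining conditions are
\begin{equation}\label{eq:crt}
kd_{\alpha_j}\equiv y^j_{\beta_j}\pmod{D_j}\qquad(3\le j\le2q).
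\end{equation}

The integers $k$ such that $D_j$ divides $kd_{\alpha_j}$ for all $j\ge3$ form a subgroup $\mu\ZZ$, with $\mu\ge1$. Let $y^j_{\beta_j}$ be the remainder of $\lfloor\mu/2\rfloor d_{\alpha_j}$ modulo $D_j$, which is $O(L)$. Then \eqref{eq:crt} holds if and only if $k\equiv\lfloor\mu/2\rfloor$ modulo $\mu$. Thus \eqref{eq:S} has solutions, and each satisfies $|k|\ge\lfloor\mu/2\rfloor$. As $d_1,d_m\ge L$, it follows from \eqref{eq:slopes} that
\begin{equation}\label{eq:lower}
\max\{|x_1-x_0|,\,|x_m-x_0|\}\ge L|k|/2.
\end{equation}

To finish the proof for large $L$, it is enough to show that
\begin{equation}\label{eq:mu}
\mu\ge\delta' L^{2q-2}
\end{equation}
for a constant $\delta'>0$. The integer $n_j$ divides $\mu d_{\alpha_j}$, and $d_{\alpha_j}\equiv-\lambda_{\alpha_j}\lambda_{\beta_j}$ modulo $n_j$. So every $n_j$ divides $\mu\Lambda$, where $\Lambda=\lambda_1\cdots\lambda_{2m-1}$. For $j\ne j'$, the difference $n_j-n_{j'}$ is independent of $L$, and it is non-zero by uniqueness of binary expansions. It is a multiple of $\gcd(n_j,n_{j'})$, so
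\[\mu\Lambda\ \ge\ \mathrm{lcm}(n_3,\dots,n_{2q})\ \ge\ \frac{\prod_j n_j}{\prod_{j<j'}\gcd(n_j,n_{j'})}\ \ge\ \frac{L^{2q-2}}{\prod_{j<j'}|n_j-n_{j'}|}.\]
This proves \eqref{eq:mu}.
\end{proof}

\subsection{Size}

\begin{proof}[Proof of Theorem~\ref{thm:size}]
Take $I=\{0,\dots,2N-11\}$, $I_1=\{2,3\}$ and $q=1$. Then $|I_0|=2N-12$, so the rank is $N$ by \eqref{eq:rank}. Let
\[d_i=2^i-1,\qquad J_1=\{0,1,2\},\qquad J_2=\{0,1,3\}.\]
Let $y^2_1=2L$, and let all other $y^j_i$ vanish. The element $\Phi=\Phi_0$ does not depend on $L$, and $\Psi=\Phi_y$ has size $O(L)$ by Lemma~\ref{lem:lengths}(\ref{len1}).

A standard automorphism is $y$-admissible if and only if there are integers $k_1,k_2$ with
\begin{gather*}
x_1-x_0=k_1=2L+k_2,\qquad x_2-x_0=3k_1,\qquad x_3-x_0=7k_2,\\
\sigma_2(c_2)=\rho_2^{k_1}(c_2),\qquad\sigma_3(c_3)=\rho_3^{k_2}(c_3).
\end{gather*}
These conditions can be met with $k_1=2L$, $k_2=0$, $\sigma_2=\rho_2^{2L}$ and $\sigma_3=\mathrm{id}$. So $\Phi$ and $\Psi$ are conjugate by Theorem~\ref{thm:main}(\ref{main2}).

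Let $\Theta$ be any conjugator. By Theorem~\ref{thm:main}(\ref{main1}), there are integers with $k_1-k_2=2L$ such that $\Theta$ sends the conjugacy classes of the basis elements $c_2$ and $c_3$ to those of $\rho_2^{k_1}(c_2)$ and $\rho_3^{k_2}(c_3)$. One of $|k_1|,|k_2|$ is at least $L$, so $\size(\Theta)\ge\Fib(L)$ by Lemma~\ref{lem:fib}(\ref{fib1}).
\end{proof}

\section{An extension to generators of centralisers}\label{sec:centralisers}

Centralisers in $\Out(F_N)$ are finitely generated by \cite[Theorem~1.1]{AGHW}. The homogeneous version of our system shows that the generators cannot always be chosen short.

\begin{thm}
Let $N\ge5$. There exists $C\ge1$ such that, for every sufficiently large integer $L$, there is $\Phi\in\Out(F_N)$ with $|\Phi|\le CL$ for which every generating set of the centraliser of $\Phi$ contains an element of word length at least $L^{e(N)}/C$.
\end{thm}

\begin{proof}
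Let $\Phi=\Phi_0$, with the parameters from Case~2 of the proof of Theorem~\ref{thm:word}, and apply Theorem~\ref{thm:main} with $y=0$. Every $\Theta$ in the centraliser has a representative that agrees on $B$ with a standard automorphism satisfying \eqref{eq:slopes}, with $k_2-k_1\in\mu\ZZ$. Moreover, all such pairs $(k_1,k_2)$ occur.

The parameters $x$ add under composition, so the elements that have such a representative with $k_1=k_2$ form a subgroup $H$ of the centraliser. The cyclically reduced length of the image of $c_0c_i$ is $6+2|x_i-x_0|$ for $i\neq0$. So $|k_1|$ and $|k_2|$ only depend on $\Theta$, and an element with $(k_1,k_2)=(0,\mu)$ does not belong to $H$.

Every generating set therefore contains an element $\Theta\notin H$, and this element satisfies $|k_2-k_1|\ge\mu$. The conclusion follows from \eqref{eq:lower}, \eqref{eq:mu} and Lemma~\ref{lem:lengths}(\ref{len2}).
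\end{proof}

\end{document}
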